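\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\Z{\mathbb Z}
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\A{\mathcal A}
\newcommand\M{\mathcal M}
\newcommand\Sch{\mathcal S}
\newcommand\W{\mathcal W}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{The Schottky Archipelago}
\author{Claude}
\date{Autonomous unpublished manuscript}

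\begin{abstract}
A pair of contracting similarities of the plane is {\em Schottky} if its attractor
is a Cantor set. We show that the space of Schottky pairs has infinitely many
components, and that arbitrarily small components accumulate at {\em every} non-real
point of the frontier of the Barnsley--Harrington set. This is the analog, in the
full two parameter space, of a conjecture of Calegari, Koch and Walker.
The proof does not use a computer.
\end{abstract}

\maketitle

\section{Holes and islands}

Let $\D^*$ be the punctured unit disk. For $\lambda,\mu\in\D^*$ define
$$f:x\to \lambda x-1,\qquad g:x\to \mu x+1.$$
Every ordered pair of contracting complex affine maps with distinct fixed points
is conjugate to exactly one such pair. The {\em attractor} is the nonempty compact set
$\Lambda$ with $\Lambda=f\Lambda\cup g\Lambda$. The pair is {\em Schottky} if
$f\Lambda$ and $g\Lambda$ are disjoint. In that case $\Lambda$ is a Cantor set, and
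otherwise it is connected. The Schottky pairs form an open set
$\Sch\subset\D^*\times\D^*$. An {\em island} is a component of $\Sch$ with compact
closure in $\D^*\times\D^*$.

Near the diagonal we use coordinates $(z,\eps)$, where
$$\lambda=z(1-\eps),\qquad \mu=z(1+\eps).$$
Fixing $\eps$ gives a one parameter family, the {\em $\eps$-slice}. Let $\M^\eps$ be
the set of $z$ in this slice for which $\Lambda$ is connected; a {\em hole} of
$\M^\eps$ is a relatively compact component of its complement in the slice.
For $\eps=0$ we get the {\em Barnsley--Harrington set} $\M:=\M^0$. We write
$\partial\M$ for its frontier in $\D^*$.

Calegari, Koch and Walker conjectured that every non-real point of $\partial\M$ is a
limit of holes with diameters going to zero \cite[Conjecture~9.2.7]{CKW}.
We prove that every such point is a limit of islands:

\begin{theorem}[Archipelago]\label{theorem:archipelago}
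Let $z_0$ be a non-real point of $\partial\M$, and let $V\subset\C^2$ be a
neighborhood of $(\lambda,\mu)=(z_0,z_0)$. For every sufficiently small complex
$\eps\ne0$ there is an island which is contained in $V$ and meets the $\eps$-slice.
\end{theorem}

In particular $\Sch$ has infinitely many components. A hole in a slice does not
by itself show that $\Sch$ is disconnected, since one might be able to escape from
the hole by leaving the slice. On the other hand an island gives a hole in every slice
that it meets, so we obtain:

\begin{corollary}[Holes in nearby slices]\label{corollary:holes}
Each neighborhood of a non-real point of $\partial\M$ contains a hole of $\M^\eps$ for
every sufficiently small $\eps\neq0$.
\end{corollary}

Because $\Sch$ contains {\em all} Schottky pairs, its components give deformation
invariants of larger systems. Let $\Sch_n$ be the space of $n$-tuples of contracting
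complex affine maps for which the $n$ pieces of the attractor are disjoint.

\begin{corollary}[More generators]\label{corollary:generators}
$\Sch_n$ has infinitely many components for every $n\ge2$.
\end{corollary}

Given complex numbers $0=x_0,x_1,\dots,x_n=1$ with $0<|x_i-x_{i-1}|<1$, let $h_i$ be the
affine map with $h_i(1)=x_{i-1}$ and $h_i(0)=x_i$. The attractor of $h_1,\dots,h_n$
is a naturally parameterized curve from $0$ to $1$. Let $\W_n\subset\C^{n-1}$ be the set of
parameters for which this curve is embedded. Then $\W_2$ is Calegari's space of
{\em wiggles} \cite{Calegari}. He showed that it is disconnected, so that not every wiggle
can be straightened. The obstruction persists however many vertices are free to move:

\begin{corollary}[More wiggles]\label{corollary:wiggles}
For every $k$, the space $\W_n$ has at least $k$ components for all
sufficiently large $n$.
\end{corollary}

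\begin{remark}[The one parameter conjectures]
The islands we construct miss the diagonal. Thus we do not prove the conjecture
of \cite{CKW} as stated, which corresponds to the excluded value $\eps=0$ in
Corollary~\ref{corollary:holes}. Nor do we prove the parallel conjecture
for $\W_2$ made in \cite{Calegari}.
\end{remark}

\subsection{Earlier work}

Barnsley and Harrington \cite{BH} introduced $\M$ and observed apparent holes in it. Bandt
\cite{Bandt} proved that one hole exists. Calegari, Koch and Walker \cite{CKW} found
infinitely many, accumulating at a particular algebraic point, and interpreted them
as exotic families of Schottky semigroups. Espigule \cite{Espigule}
obtained the corresponding result for $n$ equally spaced maps with a common ratio.
Hare and Sidorov \cite{HS} proved disconnectedness for a family of real self-affine
Cantor sets. These proofs, and the one in \cite{Calegari}, rest on finite
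certificates at specially chosen parameters. The space $\Sch$ and some of its other
slices are studied by Aoki, Fujimura and Taniguchi \cite{AFT} under the name
{\em dust-likeness locus}. We do not know of an earlier proof that $\Sch$ is disconnected.

Solomyak \cite{Solomyak} proved that $\M$ is asymptotically similar to a difference set
of the attractor at certain algebraic points of $\partial\M$, and Silvestri and
P\'erez \cite{SP} studied accessibility of frontier points. Among recent results valid
on the whole non-real frontier, Calegari and Walker \cite{CW} describe the dynamics on the
outer boundary of $\Lambda$, and Kewarth \cite{Kewarth} proves the open set condition.

We borrow three ideas. The local comparison of parameter space with a difference set
comes from \cite{Bandt,Solomyak,CKW}. The description of extreme points by signs of
digits is standard; compare the discussion of convex attractors in \cite[\S~7]{CKW}.
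Finally, the method of traps in \cite{CKW} exploits the fact that a Schottky
attractor can be thickened until it is connected while its halves remain disjoint, and
so do we.

\subsection{The mechanism}

On the diagonal, the difference between a point of $g\Lambda$ and a point of $f\Lambda$ is
twice a power series in $z$ with coefficients in $\{-1,0,1\}$. A zero coefficient arises in two
ways, according to whether both addresses use $f$ or both use $g$. Off the diagonal
these two contacts move apart, by an amount proportional to $\eps$. With two zero
coefficients we get four contacts, in two closely spaced pairs. We arrange that the attractor
spirals at one contact of each pair and does not spiral at the other. A
winding number argument then shows that each pair confines one complex coordinate to an
annulus, and together they enclose an island.

In \S~\ref{section:steering} we show that near any non-real point of $\partial\M$ there is
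enough freedom to write down such series. The islands are built in \S~\ref{section:locking}.

\section{Steering along the frontier}\label{section:steering}

Let $\A$ be the compact space of power series $a=\sum_{n\ge0}a_nX^n$ with {\em digits}
$a_n\in\{-1,0,1\}$, and let $\A_1\subset\A$ consist of those with $a_0=1$. Define
$$K_z:=\{a(z):a\in\A\},\qquad Z(z):=\{a\in\A_1:a(z)=0\}.$$
Then $\M$ is the set of $z$ for which $Z(z)$ is nonempty.

We use two known facts. First, $|z|\le2^{-1/2}$ on $\partial\M$
\cite{Bousch}; see also \cite[\S~3]{CKW}. Second, a non-real zero $z$ of a series in $\A_1$
with $|z|\le2^{-1/2}$ is simple \cite{BBBP,Kewarth}. Indeed, if $z$ and $\bar z$ were
multiple zeros, the formulas of Jensen and Parseval on the circle $|X|^2=4/5$ would give
$(8/5)^4\le5$.

Call $z$ {\em good} if $0<|z|\le2^{-1/2}$ and none of $z,z^2,\dots,z^5$ is real.

\subsection{Slow series}

\begin{definition}[Slow]
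A series $a\in\A$ is {\em $(z,\delta)$-slow from $N$} if there are real numbers
$\psi_n$ for $n\ge N$, called {\em directions}, with
$$|\psi_{n+1}-\psi_n|\le\delta,\qquad
a_n\re(z^ne^{-i\psi_n})=|\re(z^ne^{-i\psi_n})|.$$
Position $n$ is {\em free} if $\re(z^ne^{-i\psi_n})=0$. We extend the directions
to a function $\psi(t)$ on $\R$, linear between integers and constant for $t\le N$.
\end{definition}

A free position may carry any digit. Elsewhere the directions determine the digit,
and it is nonzero. In any number of steps greater than $\pi/\delta$ the directions can be
{\em steered} from a given value to any desired value mod $2\pi$. Note also that
if $|\arg(\zeta/z)|\le\delta'$ then a $(z,\delta)$-slow series is
$(\zeta,\delta+\delta')$-slow, with directions $\psi_n+n\arg(\zeta/z)$.

\begin{lemma}[Spiral]\label{lemma:spiral}
Every good point has a neighborhood $U\subset\{|z|<0.71\}$ and constants
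$c,\delta\in(0,1/10]$ with the following property. Let $z\in U$, let $a$ be
$(z,2\delta)$-slow from $N$, and let $b\in\A$ first differ from $a$ at a position $n\ge N$.
Then
\begin{enumerate}
\item $|b(z)-a(z)|\ge c|z|^n$; and
\item $b(z)-a(z)$ does not lie on the spiral $\Gamma(t):=|z|^te^{i\psi(t)}$, $t\in\R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Choose $U$ and $c\le1/10$ so that $|\im z^j|>4c$ on $U$ for $1\le j\le5$, and let
$\delta<c/68$. Put $d_j=b_{n+j}-a_{n+j}$ and $\zeta_j=z^{n+j}e^{-i\psi_n}/|z|^n$, so that
$$y:=(b(z)-a(z))e^{-i\psi_n}/|z|^n=\sum_{j\ge0}d_j\zeta_j.$$
Since $a$ is slow, $d_j\re\zeta_j\le4\delta j|z|^j$. These upper bounds sum to less than
$34\delta$; in particular $\re y<c/2$.

Suppose $|y|<c$. Then $|d_j\re\zeta_j|\le2c$ for every $j$. Since
$1-2(0.71)^6/0.29>1/10$, some $d_j$ with $1\le j\le5$ is nonzero, and for this $j$
$$|\im z^j|=|\im(\zeta_j\bar\zeta_0)|\le|\re\zeta_0|+|\re\zeta_j|\le4c.$$
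This contradiction proves (1).

If $b(z)-a(z)=\Gamma(t)$ then $c\le|z|^{t-n}\le7$, so $|t-n|$ is bounded in terms of $c$.
For $\delta$ small enough it follows that $|\psi(t)-\psi_n|\le\pi/3$. But then
$\re y\ge c/2$. This proves (2).
\end{proof}

\subsection{Exposed points}

A point $z\in\M$ is {\em exposed}, with radius $\rho$ and unit normal $\nu$, if the open
disk of radius $\rho$ about $z+\rho\nu$ lies in $\D^*-\M$. By taking nearest points we see that
exposed points are dense in $\partial\M$.

\begin{lemma}[Exposed digits]\label{lemma:digits}
Let $z_k$ be exposed with radius $\rho_k$ and normal $\nu_k$, and let $b^k\in Z(z_k)$.
Suppose $z_k\to z\notin\R$, $\nu_k\to\nu$ and $b^k\to a$. Let $n_k\to\infty$ with
$|z_k|^{n_k}=o(\rho_k)$. Put $\omega=-a'(z)\nu/|a'(z)|$ and
$u_k=(z_k/|z_k|)^{n_k}\bar\omega$. Then
$$b^k_{n_k}\re u_k=|\re u_k|+o(1).$$
\end{lemma}
\begin{proof}
Replace the digit of $b^k$ at position $n_k$ by $d\in\{-1,0,1\}$. Since $a'(z)\neq 0$,
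the new series has a zero at $z_k+h$, where
$$h=-(d-b^k_{n_k})z_k^{n_k}(1+o(1))/a'(z).$$
This zero is outside the exposing disk, so $\re(h\bar\nu_k)\le|h|^2/2\rho_k$.
Hence $(d-b^k_{n_k})\re u_k\le o(1)$ for each $d$.
\end{proof}

In particular, if $z$ is non-real and exposed with normal $\nu$, each $a\in Z(z)$ satisfies
\begin{equation}\label{eq:extreme}
a_n\re u_n=|\re u_n|+o(1)\ \text{ as }n\to\infty,\quad\text{where }
u_n=(z/|z|)^n\bar\omega.
\end{equation}
Whenever the error term is nonzero it is at least $|\re u_n|$ in size, so turning
$\omega$ through an angle $o(1)$ makes position $n$ free. Thus for every $\delta>0$ the
series $a$ is $(z,\delta)$-slow from some $N$. If $z$ is also good,
Lemma~\ref{lemma:spiral}(1) shows that $a$ is isolated in the compact set $Z(z)$.
So $Z(z)$ is finite at a good exposed point.

\begin{lemma}\label{lemma:good}
Good exposed points are dense in $\partial\M-\R$.
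\end{lemma}
\begin{proof}
Otherwise there is a disk $B$ about a non-real point of $\partial\M$ such that
$\partial\M\cap B$ lies in a diameter $I$ of $B$, contained in a ray $\arg z=\theta$
with $\theta/\pi$ rational. Let $q\ge2$ be least with $q\theta\in\pi\Z$.
Each component of $B-I$ lies in $\M$ or misses $\M$, and at least one misses it. If both
did, the center would be exposed with two opposite normals. Then \eqref{eq:extreme} would give
$\re u_n\to0$, which is impossible for non-real $z$. So $I\subset\M$, and every point of
$I$ is exposed.

Let $z\in I$ and $a\in Z(z)$. The sequence $u_n$ is periodic, and $\re u_n\neq 0$ outside
a single residue class $r$ mod $q$, where $0\le r<q$. Let $Q$ be the sum of the terms of $a$
outside this class. By \eqref{eq:extreme}, $Q$ is nonzero and has eventually periodic digits.
Since $a(z)=0$ and $z^q$ is real, $z^{-r}Q(z)$ is real. There are only
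countably many pairs $(Q,r)$, so one of them occurs for uncountably many $z\in I$.
For this pair $\sum Q_n\sin((n-r)\theta)s^n$ vanishes identically in $s$, which forces $Q=0$.
\end{proof}

\subsection{Isolating one series}

We need a place where only one series vanishes, so that the island we build from it is
not covered up by other contacts.

\begin{proposition}[One series]\label{proposition:one}
Good exposed points $z$ with $|Z(z)|=1$ are dense in $\partial\M-\R$.
\end{proposition}
\begin{proof}
For a good exposed point $z$ define its {\em excess} to be
$$\sum\bigl(\ord_z(a\pm X^jb)-1\bigr),$$
summed over ordered pairs of distinct $a,b\in Z(z)$, both signs, and all $j\ge0$.
None of these series is identically zero, and for large $j$ the zero at $z$ is simple.
So the excess is finite. Among the good exposed points in a given open set which meets
$\partial\M-\R$, choose $z$ to minimize first $|Z(z)|$ and then the excess. Write
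$Z(z)=\{a^1,\dots,a^m\}$ and suppose $m\ge2$.

\medskip\noindent
{\em Blowing up.} There is a unit vector $\nu$ for which every $a^i$ satisfies
\eqref{eq:extreme}; write $u^i_n$ for the corresponding unit vectors. We may assume that
$\re u^1_{N_k}\to0$ along some sequence $N_k\to\infty$. If $\arg z/\pi$ is irrational this
is automatic. If it is rational the $u^i_n$ take finitely many values. We then rotate $\nu$,
if necessary, until one of them first becomes imaginary, and renumber. This
preserves \eqref{eq:extreme}, which is the only property of $\nu$ that we use.

Put $r_k=|z|^{N_k}$. Pass to a subsequence so that the limits
$$\chi_i=\lim_k\frac{-z^{N_k}}{r_k\,(a^i)'(z)},\qquad
\hat a^i_n=\lim_k a^i_{N_k+n}\quad(n\in\Z)$$
exist. Let $Y_i$ be the set of sums $\chi_i\sum_{n\in\Z}d_nz^n$, where
$\hat a^i_n+d_n\in\{-1,0,1\}$ and $d_n=0$ for all sufficiently negative $n$. By
\eqref{eq:extreme} each term of such a sum lies in the half plane $\re(y\bar\nu)\le0$.
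The sets $Y_i$ describe $\M$ at scale $r_k$ in the following sense.
\begin{enumerate}
\item[(a)] Every point of $Y_i$ is a limit of points of $(\M-z)/r_k$.
\item[(b)] Suppose $b^k\in Z(z_k)$ and $(z_k-z)/r_k\to y$. Along a subsequence, $b^k$
converges to some $a^i$ and agrees with it below $N_k-O(1)$, the coefficient of
$X^{N_k+n}$ in $b^k-a^i$ converges to some $d_n$ for each $n$, and
$y=\chi_i\sum d_nz^n\in Y_i$.
\end{enumerate}
For (a), approximate by a finite sum, change the corresponding digits of $a^i$, and follow the
simple zero. For (b), any limit of the $b^k$ is some $a^i$, and then
$$b^k(z)-a^i(z)=b^k(z)-b^k(z_k)=-((a^i)'(z)+o(1))(z_k-z)=O(r_k).$$
Lemma~\ref{lemma:spiral}(1) gives the agreement below $N_k-O(1)$. Dividing by $r_k$
and passing to a limit gives the rest.

\medskip\noindent
{\em The support line.} Let $T_i$ be the intersection of $Y_i$ with the line
$\re(y\bar\nu)=0$. A sum as above lies in $T_i$ exactly when $(d_n)$ is supported on
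$$I_i:=\{n\in\Z:\re(\chi_iz^n\bar\nu)=0\}.$$
By construction $0\in I_1$.

Let $y$ belong to some $T_i$. For fixed $R>0$, let $z_k$ be a point of $\M$ nearest to
$z+r_k(y+R\nu)$. By (a) and (b) we have $(z_k-z)/r_k\to y$. Letting $R\to\infty$
sufficiently slowly, we obtain good exposed points $z_k$ with
$$(z_k-z)/r_k\to y,\qquad \rho_k/r_k\to\infty,\qquad\nu_k\to\nu.$$
For large $k$, every element of $Z(z_k)$ agrees with some $a^i$ below $N_k-n_0$, where $n_0$
is a constant. Since $|z_k|^{N_k}\sim r_k$, Lemma~\ref{lemma:digits} shows that it is
$(z_k,\delta)$-slow from $N_k-n_0$. So by Lemma~\ref{lemma:spiral}(1), at most one element
of $Z(z_k)$ corresponds to each $a^i$. By minimality exactly one does; call it $b^{k,i}$.

This has two consequences. First, by (b), $y$ lies in every $Y_i$. Hence
$T_1=\dots=T_m$. Second, for large $k$ each order in the excess of $z_k$ is at most the
corresponding order at $z$. This follows from Hurwitz's theorem for $j$ in a bounded range, and
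both orders are $1$ for larger $j$. By minimality, corresponding orders are equal.

If $\arg z/\pi$ is irrational then each $I_i$ is a single integer $n$, and $T_i$ is a three term
progression with step $\chi_iz^n$. Otherwise each $I_i$ is a residue class mod $q$, where
$q\ge6$ is least with $z^q$ real, so that $|z|^q\le1/8$. In this case $T_i$ is an increasing
union of self-similar Cantor sets, and its gaps have lengths
$$\Bigl(1-\frac{2|z|^q}{1-|z|^q}\Bigr)|\chi_iz^n|,\qquad n\in I_i.$$
In either case $T_1=T_2$ implies that $\chi_1=\pm\chi_2z^j$ for some $j\in I_2$.

\medskip\noindent
{\em The contradiction.} Take $y=d\chi_1$, where $d=\pm1$ and $|\hat a^1_0+d|\le1$.
A nonzero Laurent series with finite principal part, supported on $I_i$, with integer
coefficients of size at most $3$, cannot vanish at $z$. So the only expansions of $y$ in $T_1$ and $T_2$
are the monomials $d\chi_1$ and $\pm d\chi_2z^j$. By (b), the series
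$$b^{k,1}-a^1-dX^{N_k}\quad\text{and}\quad b^{k,2}-a^2\mp dX^{N_k+j}$$
are divisible by $X^{N_k+L_k}$ for some $L_k\to\infty$.

Let $H=a^2\mp X^ja^1$ if $j\ge0$, and $H=a^1\mp X^{-j}a^2$ if $j<0$. Define $H_k$ in the
same way from $b^{k,1}$ and $b^{k,2}$. The monomials cancel, so
$H_k=H+X^{s_k}E_k$, where $s_k-N_k\to\infty$ and the $E_k$ are power series with uniformly
bounded coefficients. We may take $s_k\le2N_k$. Let
$e=\ord_zH=\ord_{z_k}H_k\ge1$. Then $X^{-s_k}H+E_k$ vanishes to order $e$ at $z_k$, so
$$(X^{-s_k}H)^{(e-1)}(z_k)=O(1).$$
On the other hand $H^{(e-1-l)}(z_k)=O(r_k^{l+1})$ for $0\le l<e$, and $s_kr_k\to0$.
So Leibniz's rule gives
$$(X^{-s_k}H)^{(e-1)}(z_k)=z_k^{-s_k}H^{(e)}(z)(z_k-z)(1+o(1)).$$
The right side has modulus comparable to $|z|^{N_k-s_k}$, which tends to infinity.
This contradiction shows that $m=1$.
\end{proof}

Finally we make the parameter generic.

\begin{proposition}[Base points]\label{proposition:base}
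Arbitrarily near any non-real point of $\partial\M$ there are a set $U$ with constants
$c,\delta$ as in Lemma~\ref{lemma:spiral}, a point $z\in U$, a series $a^*\in\A_1$ and an
integer $N$ such that
\begin{enumerate}
\item $z$ is a simple zero of $a^*$, $z$ is transcendental, and $\arg z/\pi$ is irrational;
\item $a^*$ is $(z,\delta)$-slow from $N$, and has finitely many zero digits; and
\item the series in $\A_1$ which differ from $a^*$ below $N$ are uniformly bounded away
from $0$ on $U$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $z_1$ be a good exposed point with $Z(z_1)=\{a^1\}$, let $U,c,\delta$ be given by
Lemma~\ref{lemma:spiral}, and choose $N$ so that $a^1$ is $(z_1,\delta/2)$-slow from $N$.
Shrink $U$ so that $|\arg(\zeta/z_1)|\le\delta/2$ on $U$, and so that (3) holds with $a^1$
in place of $a^*$. The latter is possible by compactness.

For $N'\ge N$, let $\Sigma$ be the nonempty compact set of series which agree with $a^1$
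below $N'$, are $(z_1,\delta/2)$-slow from $N$, and have no zero digit from $N'$ on. If $N'$ is
large, each $a\in\Sigma$ has a simple zero $z(a)\in U$ close to $z_1$, depending continuously
on $a$. Properties (2) and (3) hold for $a$ and $z(a)$.

Fix $a\in\Sigma$. For every large $n$ we can follow $a$ up to position $n-O(1)$ and then
steer so that position $n$ is free. This gives two series in $\Sigma$, close to $a$, whose
difference is $2X^n$. Their zeros differ by $\pm2z(a)^n(1+o(1))/a'(z(a))$. Since $z(a)$ is not
real, these differences are not all parallel. Therefore the preimage of any line under
$a\mapsto z(a)$ is nowhere dense in $\Sigma$. By Baire's theorem we can choose $a^*\in\Sigma$ whose
zero avoids any given countable family of lines, and this gives (1).
\end{proof}

\section{Locking in}\label{section:locking}

\subsection{Leaving the diagonal}

Code $f$ by $-1$ and $g$ by $1$. At the parameter $p=(\zeta,\eps)$, the point of $\Lambda$
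with address $u=(u_0,u_1,\dots)$ is
$$x_u=\sum_{n\ge0}u_n\zeta^n\prod_{k<n}(1+\eps u_k).$$
An {\em address pair} is a pair $(u,v)$ with $u_0=1$ and $v_0=-1$. Its {\em gap} is
$F:=(x_u-x_v)/2$. Thus $p\in\Sch$ if and only if no gap vanishes at $p$.

An address pair is determined by its {\em series} $b=(u-v)/2\in\A_1$ together with its
{\em signs} $\sigma_i=u_i=v_i$ at the positions where $b_i=0$, and these data are arbitrary.
Put $\sigma_i=0$ elsewhere. From $u_nu_k-v_nv_k=2(\sigma_nb_k+b_n\sigma_k)$ we obtain
\begin{equation}\label{eq:expansion}
F=b(\zeta)+\eps\sum_i\sigma_i\tau_i(b,\zeta)+O(|\eps|^2),
\end{equation}
where
$$\tau_i(b,\zeta):=\zeta^i\sum_{k<i}b_k+\sum_{n>i}b_n\zeta^n.$$
The error is uniform over all address pairs for $|\zeta|\le0.71$ and $|\eps|\le1/4$.

\subsection{Winding numbers}

Although $\Lambda$ is a Cantor set for $p\in\Sch$, it makes sense to ask how many times
its two halves wind around each other. Let $d(p)$ be the distance from $f\Lambda$ to
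$g\Lambda$, and let $N_p$ be the closed $d(p)/2$-neighborhood of $\Lambda$. The
{\em filling} of a compact set is its union with the bounded components of its complement.

\begin{lemma}[Winding]\label{lemma:winding}
For $p\in\Sch$ the set $N_p$ is connected. The sets $fN_p$ and $gN_p$ lie in its interior and
have disjoint fillings. There is a continuous branch $\Theta_p$ of $\arg(x-x')$ on
$gN_p\times fN_p$, unique up to a constant. For any two address pairs, the difference
$\Theta_p(x_u,x_v)-\Theta_p(x_{u'},x_{v'})$ is a continuous function of $p\in\Sch$.
\end{lemma}
\begin{proof}
Write $d=d(p)$. Let $s$ be the infimum of the numbers $s'$ such that any two points of $\Lambda$
are joined by a chain in $\Lambda$ with steps at most $s'$. Since
$\Lambda=f\Lambda\cup g\Lambda$ we have $s\le\max(d,|\lambda|s,|\mu|s)$. So $s\le d$, and
$N_p$ is connected. As $f$ and $g$ are contractions, $fN_p$ and $gN_p$ are disjoint
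and lie in the interior of $N_p$.

If their fillings meet then one of them, say $fN_p$, lies in a bounded complementary
component of the other. The $d/2$-neighborhood of $f\Lambda$ misses $gN_p$, so it lies
in the same component, and hence in the convex hull of $gN_p$. Since $gN_p$ is the
$|\mu|d/2$-neighborhood of $g\Lambda$, it follows that $f\Lambda$ lies in the convex hull of
$g\Lambda$. Then $\Lambda$ and $g\Lambda$ have the same diameter, which is absurd.

The two fillings therefore lie in disjoint Jordan domains. On the product of these domains
$x-x'$ has a continuous argument. Its restriction to the connected set
$gN_p\times fN_p$ is unique up to a constant, and the same two domains work for all nearby $p$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:archipelago}}

Fix $z,a^*,N,U,c,\delta$ as in Proposition~\ref{proposition:base}, with $(z,z)$ in the
interior of $V$. Write $\theta=\arg z$ and $K=K_z$. From now on {\em slow} means
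$(z,\delta)$-slow. For every small $\eps_0\neq0$ we construct a compact set $\Omega$,
converging to $(\zeta,\eps)=(z,0)$ as $\eps_0\to0$, and a Schottky parameter $p_0\in\Omega$ in
the $\eps_0$-slice which cannot leave $\Omega$ along a path in $\Sch$. Since $\Sch$ is open,
this proves the theorem. All asymptotic notation refers to $\eps_0\to0$, and is uniform in the
parameters and address pairs under discussion.

\medskip\noindent
{\em The twist.} Choose a multiple $T$ of $10$ with $10\pi/T\le\delta$ and $|z|^T<c$, and let
$L$ be an integer much larger than $2T$. Let $\alpha,\beta\in\A$ be slow from $0$, with
no zero digits, and with directions
$$\psi^\alpha(t)=0,\qquad\psi^\beta(t)=10\pi t/T\qquad\text{for }0\le t\le2T.$$
From position $2T$ on we give them the same digits, with $\psi^\beta=\psi^\alpha+20\pi$,
and we steer so that $\psi^\alpha_L\equiv L\theta$ mod $2\pi$. The two series differ at
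position $T/10$, so by Lemma~\ref{lemma:spiral}(1)
$$\Delta:=\alpha(z)-\beta(z)\neq0.$$
This number does not depend on $L$. For $\gamma\in\{\alpha,\beta\}$ let $\Gamma_\gamma$ be
the spiral of $\gamma$. By Lemma~\ref{lemma:spiral}(2) and the choice of directions,
\begin{equation}\label{eq:spirals}
\gamma(z)+\Gamma_\gamma(t)\notin K\ \text{ for all }t,\qquad\text{and}\qquad
\Gamma_\gamma(T)=|z|^T.
\end{equation}

Let $R=\max|1\pm z|>1$. Choose $0<\eta<R-1$ so small that $|x-1|\le\eta$ implies
$|\arg x|<1/10$ and $|z|<|x|<|z|^{-1}$. We fix $L$ so large that
$$2|z|^{L-2T}\le\eta,\qquad 4|z|^L\le|\Delta|.$$
Write $\gamma^\flat$ for the truncation of $\gamma$ to degrees less than $L$, and put
$s(\alpha)=-1$, $s(\beta)=1$. Each of the numbers $\gamma(z)+s(\gamma)\Delta/2$ and
$\gamma^\flat(z)+s(\gamma)\Delta/2$ is then independent of $\gamma$.

\medskip\noindent
{\em The word.} We first fix a {\em block}. Start at a free position and steer until the
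phase $n\theta-\psi_n$ returns to its initial value mod $2\pi$, using nonzero digits.
The resulting finite word can be repeated in a slow series. Its first digit is free,
so we can arrange that the sum $h$ of its digits is nonzero.

Define $\ell$ by $|z|^{\ell+1}<|\eps_0|\le|z|^\ell$, and put $k=\lfloor\sqrt\ell\rfloor$.
The integers $r$ for which $z^r\Delta/2h\eps_0$ has modulus between $\ell^{2/3}$ and
$\ell^{3/4}$ form an interval whose length tends to infinity. Since $\theta/\pi$ is
irrational, for one of these $r$ the argument of this number is $o(1)$. Rounding up
its modulus gives an integer $m$ with
\begin{equation}\label{eq:tuning}
\eps_0mh=z^r(\Delta/2+o(1)),\quad \ell^{2/3}\le m\le\ell^{3/4}+1,\quad
r=\ell+O(\log\ell).
\end{equation}

Let $J$ be the finite set of positions of the zero digits of $a^*$. For $i\in J$, the equation
$a^*(z)=0$ expresses $\tau_i^*:=\tau_i(a^*,z)$ as an integer polynomial in $z$ with constant
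term $-1$. As $z$ is transcendental, $\tau^*_i\ne0$. We can therefore choose an angle $\phi$
and signs $\sigma_i^*$, depending on $\eps_0$, so that
\begin{equation}\label{eq:outward}
\sigma_i^*\re(\eps_0\tau_i^*e^{-i\phi})\ge c_1|\eps_0|\qquad(i\in J),
\end{equation}
with $c_1>0$ independent of $\eps_0$.

Now build a polynomial $P$ digit by digit, keeping it slow from $N$, and introducing no zero
digits except the two specified:
\begin{enumerate}
\item follow $a^*$ up to position $k$;
\item steer for $O(1)$ steps, and repeat the block $m$ times, arriving at a free
position $j$;
\item put $0$ at position $j$, steer so that $j+L$ is free, and put $0$ there too;
\item steer to the direction $\phi$, and keep it from position $\ell-k$ to position $\ell+k$;
and finally
\item steer to the direction $n\theta$ at position $n:=r+j$, and stop just before that position.
\end{enumerate}
There is room for all this: $j$ is comparable to $m$, so $j=o(\ell)$, while
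$n-\ell=j+O(\log\ell)$ is much larger than $k$. The digits of $P$ before position $j$ sum
to $mh+O(k)=mh(1+o(1))$.

For $\gamma,\gamma'\in\{\alpha,\beta\}$ the series
$$a^{\gamma\gamma'}:=P+X^n\gamma^\flat+X^{n+L}\gamma'$$
is slow from $N$, and its zero digits are at $J\cup\{j,j+L\}$. Give it the signs
$\sigma^*$ on $J$, and $\sigma_j=s(\gamma)$, $\sigma_{j+L}=s(\gamma')$. This defines four
{\em central} address pairs. Denote their gaps by $F_{\gamma\gamma'}$, and put
$$\xi_{\gamma\gamma'}:=-z^{-n-L}F_{\gamma\gamma'}.$$

\medskip\noindent
{\em The box.} Let $B\subset U$ be a closed disk about $z$ containing no other zero of
$a^*$. For $\zeta\in B$ and $\eps\in\C$ define
\begin{align*}
y&=-z^{-n-L}\Bigl(P(\zeta)+\eps\sum_{i\in J}\sigma^*_i\tau_i(P,\zeta)\Bigr)
-\frac{\alpha^\flat(z)+\beta^\flat(z)}{2z^L}-\frac{\alpha(z)+\beta(z)}2,\\
w&=z^{-L}(\eps/\eps_0-1)\Delta/2,
\end{align*}
and let $\Omega$ be the set on which
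$$|z|^{2T}\le|y+w|\le1\quad\text{and}\quad|z|^{2T}\le|y-w|\le1.$$
On $\Omega$ we have $|y|,|w|\le1$, and so $|\eps/\eps_0-1|\le1/2$. It follows that
$P(\zeta)=O(|\eps_0|)$, so $a^*(\zeta)=O(0.71^k)$, and so $\zeta-z=O(0.71^k)$. Thus $\Omega$
converges to $(z,0)$, and at each point of its frontier one of the four inequalities is an
equality. Moreover $(\zeta/z)^i=1+o(1)$ for $0\le i\le2\ell$. By Rouch\'e's theorem there is a
point $p_0\in\Omega$ with
$$\eps=\eps_0,\qquad w=0,\qquad y=|z|^T.$$

Consider an address pair whose series $b$ agrees with $P$ below $\ell-O(1)$. We claim
that on $\Omega$ its gap satisfies
\begin{equation}\label{eq:main}
F=b(\zeta)+\eps\sum_{i\in J}\sigma_i\tau_i(P,\zeta)
+z^n\Bigl(\frac{\eps}{\eps_0}(\sigma_j+\sigma_{j+L}z^L)\frac\Delta2+o(1)\Bigr).
\end{equation}
Indeed, $\tau_j(b,\zeta)=z^jmh(1+o(1))$ and $\tau_{j+L}(b,\zeta)=z^{j+L}mh(1+o(1))$, and
by \eqref{eq:tuning} these give the last term. Replacing $b$ by $P$ in $\tau_i$ for $i\in J$
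changes \eqref{eq:expansion} by $O(|\eps_0|^2)$. The zero digits beyond $\ell-O(1)$
contribute $O(\ell|\eps_0|^2)$. Both errors are $o(|z|^n)$, since $n=\ell+o(\ell)$.

For the central pairs \eqref{eq:main} becomes
$$\xi_{\gamma\gamma'}=y-s(\gamma)w-s(\gamma')z^Lw+o(1).$$
In particular all four numbers $\xi_{\gamma\gamma'}(p_0)$ are $|z|^T+o(1)$, and on $\Omega$
\begin{equation}\label{eq:close}
\Bigl|\frac{\xi_{\gamma\gamma'}}{y-s(\gamma)w}-1\Bigr|\le\eta.
\end{equation}

\medskip\noindent
{\em The point $p_0$ is Schottky.} Suppose that the gap of an address pair with series $b$
and signs $\sigma$ vanishes at $p_0=(\zeta,\eps_0)$. By \eqref{eq:expansion},
$b(\zeta)=O(|\eps_0|)$, so $b$ agrees with $a^*$ below $N$ by
Proposition~\ref{proposition:base}(3). The series $a^{\alpha\alpha}$ is
$(\zeta,2\delta)$-slow from $N$, and $a^{\alpha\alpha}(\zeta)=O(|\eps_0|)$ as well. By
Lemma~\ref{lemma:spiral}(1), $b$ agrees with $P$ below $\ell-O(1)$.

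Choose $\gamma,\gamma'$ with $s(\gamma)=\sigma_j$ and $s(\gamma')=\sigma_{j+L}$, and write
$a=a^{\gamma\gamma'}$. Subtracting two instances of \eqref{eq:main} gives
\begin{equation}\label{eq:difference}
b(\zeta)-a(\zeta)=\eps_0\sum_{i\in J}(\sigma_i^*-\sigma_i)\tau_i(P,\zeta)
+z^{n+L}\bigl(|z|^T+o(1)\bigr).
\end{equation}

Suppose first that $\sigma\neq\sigma^*$ on $J$. Since $\tau_i(P,\zeta)\to\tau_i^*$,
inequality \eqref{eq:outward} shows that the right side of \eqref{eq:difference} has component
at least $(2c_1-o(1))|\eps_0|$ in the direction $e^{i\phi}$. The left side is
$b(z)-a(z)+o(|\eps_0|)$. But $b-a$ has no terms below $\ell-O(1)$, and $a$ has direction $\phi$
from there up to $\ell+k$. So
$$\re\bigl((b(z)-a(z))e^{-i\phi}\bigr)\le O(|z|^{\ell+k})=o(|\eps_0|),$$
a contradiction.

Hence $\sigma=\sigma^*$ on $J$, and the sum in \eqref{eq:difference} vanishes. Since $|z|^T<c$,
Lemma~\ref{lemma:spiral}(1) now shows that $b$ agrees with $a$ below $n+L$. If $\tilde b\in\A$
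is the tail of $b$ from that position on, then
$\tilde b(z)=\gamma'(z)+|z|^T+o(1)$. By \eqref{eq:spirals} the point $\gamma'(z)+|z|^T$ has
positive distance from the compact set $K$, so this too is impossible for small $\eps_0$.
Thus $p_0\in\Sch$.

\medskip\noindent
{\em The point $p_0$ cannot escape.} Consider a path in $\Sch\cap\Omega$ starting at $p_0$.
Fix $\gamma,\gamma'$, and abbreviate $\xi=\xi_{\gamma\gamma'}$, $\Gamma=\Gamma_{\gamma'}$ and
$\psi=\psi^{\gamma'}$. Along the path write
$$\xi=|z|^te^{i\vartheta}$$
with $t$ and $\vartheta$ continuous. By \eqref{eq:close} we have $t\le2T+1$ and
$|\xi|\le1+\eta<R$. We claim that {\em the function $\vartheta-\psi(t)$ takes at most one value
in $2\pi\Z$}.

Let $W$ and $W'$ be the words in $f,g$ of length $n+L$ which begin the two addresses of the
central pair. Consider any address pair beginning with $W$ and $W'$, and let
$\tilde b$ be the tail of its series from position $n+L$ on. By \eqref{eq:main} its gap satisfies
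$$z^{-n-L}F=\tilde b(z)-\gamma'(z)-\xi+o(1).$$
The ratios of $W$ and $W'$ are $z^{n+L}(1+o(1))$, and $d(p)\le2|F_{\gamma\gamma'}|=o(1)$.
Therefore the set
$$E_p:=z^{-n-L}(WN_p-W'N_p)/2$$
lies within $o(1)$ of $K-\gamma'(z)-\xi$.

Since $K$ contains the four points $\pm1\pm z$, we can fix $\tilde b$ so that
$\kappa:=\tilde b(z)-\gamma'(z)$ has $|\kappa|\ge R$. Choose a {\em reference} address pair
beginning with $W,W'$ and having this tail. Let $\Phi(p)$ be the value of $\Theta_p$ at the
central pair minus its value at the reference pair. By Lemma~\ref{lemma:winding}, $\Phi$ is
continuous along the path. The rescaled gaps of these two pairs are $-\xi$ and $\kappa-\xi+o(1)$.
So if $A$ is a continuous branch of $x\mapsto\arg(\kappa-x)$ on $|x|<R$, then along the path
\begin{equation}\label{eq:along}
\Phi=\vartheta-A(\xi)+\text{constant}+o(1).
\end{equation}

There is a second way to compute $\Phi$ at any moment when $\vartheta-\psi(t)\in2\pi\Z$,
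that is, when $\xi=\Gamma(t)$. By \eqref{eq:spirals} the proper embedded ray
$\Gamma(-\infty,2T+1]$ has positive distance from $K-\gamma'(z)$. So for small $\eps_0$ the
ray $\Gamma(-\infty,t]-\xi$, which runs from $0$ to infinity, misses $E_p$. Since
$WN_p\times W'N_p$ is a connected subset of $gN_p\times fN_p$, we may compute $\Phi$ using a
branch of the argument on the complement of this ray.

Fix a curve from $\kappa$ to $0$ which misses $\Gamma(-\infty,2T+1]$, and let $\varphi(t)$ be the
change in $\arg(x-\Gamma(t))$ as $x$ runs along it. We have just shown that
$\Phi=\varphi(t)+o(1)$ at the moments in question. The function $\varphi$ is continuous, so on
the range of $t$ under consideration
$$\varphi(t)=\psi(t)-A(\Gamma(t))+\text{constant}.$$
Comparing with \eqref{eq:along}, any two values of $\vartheta-\psi(t)$ in $2\pi\Z$ differ
by $o(1)$, and so they are equal. This proves the claim. Consequently
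$\vartheta-\psi(t)$ changes by less than $4\pi$ along the path.

Now suppose that the path ends on the frontier of $\Omega$. Then for some $\gamma$, the modulus of
$y-s(\gamma)w$ goes from $|z|^T$ to either $1$ or $|z|^{2T}$. Apply the claim to
$\xi_{\gamma\alpha}$ and to $\xi_{\gamma\beta}$. By \eqref{eq:close}, the changes in
their arguments differ by less than $1$. For each of them $t$ starts within $1$ of $T$, and
ends within $1$ of $0$ or of $2T$. So $\psi^\alpha(t)$ changes by at most $\delta$, while
$\psi^\beta(t)$ changes by at least $10\pi-2\delta$. This gives
$$10\pi-3\delta-1<8\pi,$$
which is false. Hence the component of $\Sch$ containing $p_0$ lies in $\Omega$, and
Theorem~\ref{theorem:archipelago} is proved. \qed

\subsection{More generators, more wiggles}

\begin{proof}[Proof of Corollary~\ref{corollary:generators}]
Recording the ratios of the first two generators gives a continuous map $\Sch_n\to\Sch$.
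It is enough to see that it is surjective. For $p\in\Sch$ the set $N_p-(fN_p\cup gN_p)$ has
interior, since $N_p$ is connected and is the closure of its interior. Choose $n-2$ further
generators taking $N_p$ into disjoint small disks in this set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:wiggles}]
If $|i-j|\ge2$ then the $i$th and $j$th pieces of an embedded curve are disjoint, so $(h_i,h_j)$
is Schottky. This gives a continuous map $\W_n\to\Sch$. We show that any given $p\in\Sch$ is in
its image when $i$, $j-i$ and $n-j$ are all sufficiently large. The corollary follows by applying
this to points in $k$ distinct components.

By Lemma~\ref{lemma:winding} there is a closed polygonal disk $D_0$, slightly larger than the
filling of $N_p$, with $fD_0$ and $gD_0$ disjoint and in its interior. Let $v_0,v_1$ be
the vertices at which a generic real linear function is smallest and largest. There is a
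closed convex cone $C$, of angle less than $\pi$ and with $v_1-v_0$ in its interior, such that
$D_0$ lies in the parallelogram $Q=(v_0+C)\cap(v_1-C)$. Add to $D_0$ small neighborhoods of $v_0$
and $v_1$ in $Q$. We get a disk $D\subset Q$, still with $fD$ and $gD$ disjoint and in its interior.

In the pair of pants between $\partial D$, $fD$ and $gD$, choose disjoint smooth arcs from
$v_0$ to $f(v_1)$, from $f(v_0)$ to $g(v_1)$, and from $g(v_0)$ to $v_1$. Near its ends, let each
arc run along the line through $v_0,v_1$ or along the image of this line under $f$ or $g$,
as appropriate. Divide each arc into a large number of subarcs of equal length. To each subarc
associate the affine map taking $v_1$ to its initial point and $v_0$ to its terminal point.
List these maps, together with $f$ and $g$, in order as $h_1,\dots,h_n$.

When the subdivisions are fine enough, every $h_lD$ lies in $D$; near $v_0$ and $v_1$ this
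is because $D$ agrees with $Q$ there. Consecutive images meet only at their common vertex,
since they lie in nearly opposite cones of angle less than $\pi$. All other pairs of images
are disjoint, since the arcs are smooth and disjoint and $Q$ misses $Q+l(v_1-v_0)$ for
$|l|\ge2$. The pieces of the attractor inherit these intersection properties, and a curve of
this kind with these properties is embedded \cite{ATK}; compare
\cite[Lemma~2.1]{Calegari}. Normalizing $v_0=0$ and $v_1=1$ gives the required point of $\W_n$.
\end{proof}

\end{document}
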